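\documentclass[a4paper]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\Mean}{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\PGammaL}{P\Gamma L}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\GF}{GF}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\STS}{STS}
\DeclareMathOperator{\PG}{PG}

\begin{document}

\title[Automorphisms of large partial $q$-analogs of the Fano plane]{A partial binary $q$-analog of the Fano plane with at least 376 blocks has at most two automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a set of at least $376$ planes of $\PG(6,2)$, no two of which share a line, has at most two automorphisms.
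The new ingredient is a sharp completion theorem for all $q$ and all admissible dimensions: a partial $q$-Steiner triple system lacking fewer than $q^2+q$ blocks lies in a unique $q$-Steiner triple system.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}
The smallest undecided case in the theory of binary constant dimension codes concerns sets $C$ of planes of $\PG(6,2)$ which pairwise meet in at most a point.
Their maximum size $A_2(7,4;3)$ lies between $333$ and $381$ \cite{HKKW19}.
A set attaining the upper bound is a binary $q$-analog of the Fano plane, and accordingly we call any such set $C$ a \emph{partial} binary $q$-analog of the Fano plane.

Since large examples are usually searched for by prescribing symmetries, one wants to know which groups can act on them.
Ordered by the size of $C$, the following results are available.
\begin{enumerate}
\item[(a)] Building on work of Braun, Kiermaier and Naki\'c \cite{BKN16}, Kiermaier, Kurz and Wassermann \cite[Theorem~1]{KKW18} proved that for $\#C = 381$, the group $\Aut(C)$ is trivial or conjugate in $\GL(7,2)$ to
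\[
	G_2 = \left\langle\left(
	\begin{smallmatrix}
	0& 1& 0& 0& 0& 0& 0 \\
	1& 0& 0& 0& 0& 0& 0 \\
	0& 0& 0& 1& 0& 0& 0 \\
	0& 0& 1& 0& 0& 0& 0 \\
	0& 0& 0& 0& 0& 1& 0 \\
	0& 0& 0& 0& 1& 0& 0 \\
	0& 0& 0& 0& 0& 0& 1
	\end{smallmatrix}\right)\right\rangle\text{.}
\]
\item[(b)] The sizes $380$ and $379$ are covered by extendability results of Naki\'c and Storme \cite{NS16} and of Kurz \cite{KurzDiv}.
They imply that either $A_2(7,4;3) = 381$ or $A_2(7,4;3)\leq 378$, which is the state reported in the recent article \cite{Kurz26}.
\item[(c)] For $\#C\geq 329$, Heinlein, Kiermaier, Kurz and Wassermann \cite[Theorem~1]{HKKW19} restricted $\Aut(C)$ to $33$ conjugacy classes.
For $\#C\geq 334$ they obtained $\#\Aut(C)\leq 12$.
Their example of size $333$ has a group of order $4$.
\end{enumerate}

The purpose of this article is to prove the conclusion of (a) for all sizes from $376$ on.
In Section~\ref{sect:completion} we study partial $q$-Steiner triple systems over any finite field and in any admissible dimension.
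The outcome is Theorem~\ref{thm:completion}: if fewer than $q^2+q$ blocks are missing, then the system has a unique completion.
This bound is best possible whenever a complete system exists.
As in \cite{NS16}, we describe the uncovered lines by a weight function on the points.
To reach a bound which is quadratic in $q$, we do not classify this function directly, but pass to a carefully chosen hyperplane.

Section~\ref{sect:aut} draws the consequences.
In particular, the number $378$ in (b) is lowered to $375$, and Theorem~\ref{thm:completion} together with (a) gives

\begin{theorem}
	\label{thm:main}
	Let $C$ be a set of at least $376$ planes of $\PG(6,2)$ which pairwise meet in at most a point.
	Then $C$ is contained in exactly one binary $q$-analog of the Fano plane, and $\Aut(C)$ is trivial or conjugate in $\GL(7,2)$ to the group $G_2$ of order $2$.
\end{theorem}

The gain over (a) lies in the hypothesis.
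We do not exclude the group $G_2$.\footnote{Its exclusion for $\#C=381$ was announced in the preprint \cite{BILR17}. The later literature \cite{HKKW19,Kurz26} treats the case as open, and we make no use of that preprint.}
Apart from (a), which enters only in the final step, all proofs are self-contained and computer-free.

\section{Preliminaries}
All vector spaces are finite-dimensional over $\GF(q)$.
We write $[n] = (q^n-1)/(q-1)$ and abbreviate $\theta = [3] = q^2+q+1$.
Subspaces of dimension $1$, $2$ and $3$ are \emph{points}, \emph{lines} and \emph{planes}.
Thus a plane contains $\theta$ points and $\theta$ lines.

\subsection{Partial Steiner triple systems}
We fix a vector space $V$ of dimension $v\geq 7$ with $v\equiv 1,3\pmod 6$.
Apart from the trivial value $v=3$, these are the dimensions admissible for $q$-Steiner triple systems.

\begin{definition}
	A \emph{partial $\STS_q(v)$} is a set $C$ of planes of $V$, its \emph{blocks}, such that no line lies in two blocks.
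	A line is \emph{covered} if it lies in a block, and \emph{free} otherwise.
	A plane is \emph{free} if all its lines are free.
	The \emph{deficiency} of $C$ is
	\[
		\delta = \lambda_0 - \#C\text{,}\qquad\text{where}\quad \lambda_0 = \frac{[v][v-1]}{[2][3]}\text{.}
	\]
\end{definition}

There are $\delta\theta$ free lines.
So $\delta = 0$ means that $C$ is a \emph{$q$-Steiner triple system} $\STS_q(v)$.
An $\STS_q(7)$ is a \emph{$q$-analog of the Fano plane}.
The largest size of a partial $\STS_q(v)$ is denoted by $A_q(v,4;3)$, and $\Aut(C)$ is the stabilizer of $C$ in $\PGammaL(V)$.
For $q=2$ the latter group is $\GL(V)$.

\subsection{Weight functions}
Let $g$ be an integer-valued function on the points of a vector space $W$.
For a subspace $U\leq W$, we write $g(U)$ for the sum of $g$ over the points of $U$, and $\chi_U$ for the characteristic function of the point set of $U$.

\begin{definition}
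	Let $r\geq 1$ and $a\geq 0$ be integers.
	We call $g$ an \emph{$(r,a)$-function} if $g(W) = a[r]$ and, for every linear form $\varphi$ on $W$,
	\[
		g(\ker\varphi) = a[r-1] + q^{r-1}\sigma(\varphi)
	\]
	with an integer $\sigma(\varphi)$, the \emph{excess} of $\varphi$.
	If $\sigma\geq 0$, then $g$ is called \emph{proper}.
\end{definition}

The zero form is always included, and $\sigma(0) = a$.
The model case is a sum of $a$ characteristic functions of $r$-dimensional subspaces, where $\sigma(\varphi)$ counts the summands contained in $\ker\varphi$.
Nonnegative $(r,a)$-functions are divisible multisets in the sense of \cite{KK20}.

We denote by $\Mean_U$ and $\Var_U$ the mean and the variance with respect to the uniform distribution on the linear forms vanishing on $U$.
In particular, $\Mean_0$ is the mean over all linear forms.

\begin{lemma}
	\label{lem:moments}
	Let $g$ be an $(r,a)$-function on $W$.
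	For $U\leq W$ put $y(U) = a + (q-1)g(U)$.
	Then
	\[
		\Mean_U\,\sigma = \frac{y(U)}{q^r}
		\qquad\text{and}\qquad
		\Var_U\sigma = \frac{q-1}{q^{2r}}\sum_{U'}\bigl(g(U')-g(U)\bigr)^2\text{,}
	\]
	where $U'$ runs over the subspaces of dimension $\dim U+1$ containing $U$.
\end{lemma}

\begin{proof}
	If $\varphi$ vanishes on $U$, then $g(\ker\varphi)-g(U)$ is the sum of $g(U')-g(U)$ over those $U'$ which lie in $\ker\varphi$.
	The events $U'\leq\ker\varphi$ have probability $1/q$ and are pairwise independent.
	Together with $\sum_{U'}(g(U')-g(U)) = a[r]-g(U)$, this gives both formulas.
\end{proof}

\begin{lemma}
	\label{lem:proper}
	Let $g$ be a proper $(r,a)$-function on $W$.
	\begin{enumerate}
		\item[(i)] For $U\leq U'\leq W$ we have $y(U')\leq q^{\dim U'-\dim U}\,y(U)$.
		\item[(ii)] If $a=0$, then $\sigma = 0$ and $g = 0$.
		\item[(iii)] If $a<q$, then $g\geq 0$.
	\end{enumerate}
\end{lemma}

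\begin{proof}
	The forms vanishing on $U'$ make up the fraction $q^{\dim U-\dim U'}$ of those vanishing on $U$.
	As $\sigma\geq 0$, part (i) follows from Lemma~\ref{lem:moments}.
	If $a=0$, then $\Mean_0\,\sigma = 0$, so $\sigma=0$, and therefore $(q-1)g(P) = y(P)=0$ for all points $P$.
	If $0<a<q$, then $\sigma(0)>0$ implies $y(P)>0$, so the integer $g(P)$ exceeds $-a/(q-1)\geq -1$.
\end{proof}

For $q>2$, the next lemma is a special case of the characterization of weighted minihypers by Govaerts and Storme \cite{GS03}.
The range that we need admits a short proof.

\begin{lemma}
	\label{lem:sum}
	If $a(a-1)<q$, then every proper $(r,a)$-function $g$ is a sum of $a$ characteristic functions of $r$-dimensional subspaces.
\end{lemma}

\begin{proof}
	The assumption implies $a<q$, so $g\geq 0$.
	We use induction on $r$ and on $a$.
	The cases $r=1$ and $a=0$ are clear, so let $r\geq 2$ and $a\geq 1$.
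	If the support of $g$ contains an $r$-dimensional subspace $R$, then $g-\chi_R$ is a nonnegative $(r,a-1)$-function.
	It is proper because $(a-1)[r-1]<q^{r-1}$, and we are done.
	Assume that there is no such $R$.

	Let $S$ be a hyperplane of $W$ of excess $0$, and $T$ a hyperplane of $S$.
	The weights of the $q+1$ hyperplanes of $W$ through $T$ add up to $g(W)+q\,g(T)$.
	Hence $g(T) = a[r-2]+q^{r-2}e$, where $e\geq 0$ is the sum of their excesses.
	So $g|_S$ is a proper $(r-1,a)$-function, and by induction it is a sum of $a$ subspaces of dimension $r-1$.
	Since $\Mean_0\,\sigma = a/q^r<1$ and $\sigma(0)\neq 0$, such hyperplanes $S$ exist.
	In particular, the support of $g$ contains a subspace $U$ of dimension $r-1$.

	Let $U'>U$ have dimension $r$.
	It contains a point $P$ with $g(P)=0$, so $y(U')\leq q^{r-1}y(P) = q^{r-1}a<q^r$.
	By Lemma~\ref{lem:moments}, $U'$ lies in a hyperplane $S$ of excess $0$.
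	As $a[r-2]<[r-1]$, one of the $a$ summands of $g|_S$ is $U$.
	Each of the others has at most $q^{r-2}$ points in $U'\setminus U$.
	Therefore
	\[
		0\leq g(U')-g(U)\leq (a-1)q^{r-2}\text{.}
	\]
	With $y=y(U)$, these differences add up to $(aq^r-y)/(q-1)$.
	Since $\sigma$ is integral, $\Mean_U\,\sigma^2\geq\Mean_U\,\sigma$, and Lemma~\ref{lem:moments} yields
	\[
		y(q^r-y)\leq q^{2r}\Var_U\sigma\leq (a-1)q^{r-2}(aq^r-y)\text{.}
	\]
	For $z = y/q^{r-1}$ this reads
	\begin{equation}
		\label{eq:z}
		qz(q-z)-(a-1)(aq-z)\leq 0\text{.}
	\end{equation}
	Here $1\leq z\leq a$, by $g(U)\geq[r-1]$ and by Lemma~\ref{lem:proper}(i) applied to $0\leq U$.
	The left-hand side of \eqref{eq:z} is concave in $z$.
	It is positive at $z=1$ because $q-1\geq a(a-1)$.
	At $z=a$ it equals $a\bigl(q(q-a)-(a-1)(q-1)\bigr)$, which is positive because $q>a$ and $q\geq a^2-a+1\geq 2a-1$.
	This contradicts \eqref{eq:z}.
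\end{proof}

\section{Systems of small deficiency}
\label{sect:completion}
In this section, $C$ is a partial $\STS_q(v)$ whose deficiency satisfies
\[
	1\leq\delta<q^2+q\text{.}
\]
Our goal is to find a free plane.

For every plane $E$ put $x(E) = 1/[v-2]-1$ if $E\in C$, and $x(E) = 1/[v-2]$ otherwise.
A line $L$ lies in $[v-2]$ planes, so
\begin{equation}
	\label{eq:w}
	w(L) := \sum_{E\geq L}x(E) =
	\begin{cases}
		1 & \text{if $L$ is free;}\\
		0 & \text{if $L$ is covered.}
	\end{cases}
\end{equation}
Thus $x$ is a rational substitute for the set of missing blocks.
For a subspace $W\leq V$ and a point $P\leq W$ we define
\[
	h(W) = \sum_{E\leq W}x(E)\text{,}\qquad
	f_W(P) = \sum_{P\leq E\leq W}x(E)\text{,}\qquad
	k(P) = f_V(P)\text{.}
\]
Moreover, $n(W)$ denotes the number of free lines in $W$, and $n(P,W)$ the number of those passing through $P$.

\begin{lemma}
	\label{lem:integral}
	We have $h(V)=\delta$.
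	If $W$ has codimension at most $2$, then $h(W)$ is an integer.
	If $W$ has codimension at most $1$, then $f_W(P)$ is an integer.
\end{lemma}

\begin{proof}
	For $W$ of codimension $0$, $1$ and $2$, the value $h(W)$ is obtained by subtracting the number of blocks in $W$ from
	\[
		\frac{[v][v-1]}{[2][3]}\text{,}\qquad
		\frac{[v-1][v-3]}{[2][3]}\qquad\text{and}\qquad
		\frac{[v-3][v-4]}{[2][3]}\text{,}
	\]
	respectively.
	For $f_W(P)$, the corresponding constants are $[v-1]/[2]$ and $[v-3]/[2]$.
	Now $v-1$ and $v-3$ are even, and each of the sets $\{v,v-1\}$, $\{v-1,v-3\}$ and $\{v-3,v-4\}$ contains a multiple of $3$.
	As $[2]$ and $[3]$ are coprime, all five constants are integers.
\end{proof}

\begin{example}
	For $q=2$ and $v=7$ the constants are $381$, $45$, $5$, $21$ and $5$.
	These are familiar intersection numbers of a binary $q$-analog of the Fano plane, see \cite{KP15,Kurz26}.
	For instance, if $\dim S=5$, then $h(S)$ is $5$ minus the number of blocks in $S$.
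\end{example}

\begin{lemma}
	\label{lem:identities}
	Let $W$ be $V$ or a hyperplane of $V$, let $P\leq W$ be a point, and let $S$ be $W$ or a hyperplane of $W$.
	Then
	\begin{align}
		n(W) & = \delta+(q^2+q)\,h(W)\text{,} \label{eq:nW}\\
		n(P,W) & = k(P)+q\,f_W(P)\text{,} \label{eq:nPW}\\
		f_W(S) & = (q+1)\,h(W)+q^2\,h(S)\text{.} \label{eq:fS}
	\end{align}
	Furthermore, $h$ is nonnegative on all subspaces of codimension at most $2$.
\end{lemma}

\begin{proof}
	By \eqref{eq:w}, a set $\mathcal{A}$ of lines contains $\sum_E x(E)\cdot\#\{L\in\mathcal{A} : L\leq E\}$ free lines.
	A plane $E$ has $\theta$ lines in $W$ if $E\leq W$, and one otherwise.
	This proves \eqref{eq:nW}.
	Counting only the lines through $P$ gives \eqref{eq:nPW}.
	A plane $E\leq W$ has $\theta$ points in $S$ if $E\leq S$, and $q+1$ otherwise, which gives \eqref{eq:fS}.

	Now let $S$ have codimension $2$ in $V$, and let $n_0(S)$ be the number of free lines meeting $S$ trivially.
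	According as $E\cap S$ is a plane, a line or a point, $E$ has $\theta$, $1$ or $0$ lines in $S$, and $0$, $0$ or $q^2$ lines meeting $S$ trivially.
	Hence
	\begin{equation}
		\label{eq:nS}
		n(S)+\frac{n_0(S)}{q^2} = \delta+(q^2+q)\,h(S)\text{.}
	\end{equation}
	Since $\delta<q^2+q$, equations \eqref{eq:nW} and \eqref{eq:nS} show that the integers $h(W)$ and $h(S)$ exceed $-1$.
\end{proof}

Lemmas~\ref{lem:integral} and~\ref{lem:identities} provide two kinds of weight functions.
\begin{enumerate}
	\item[(A)] If $W$ is $V$ or a hyperplane, then $f_W$ is a proper $(3,h(W))$-function on $W$ with excess $\varphi\mapsto h(\ker\varphi)$.
	In particular, $k$ is a proper $(3,\delta)$-function on $V$.
	\item[(B)] A point $P$ lies on $(q+1)k(P)$ free lines, so $k(P)\geq 0$.
	Viewed as points of $V/P$, these lines have a characteristic function $g_P$, which is a $(2,k(P))$-function.
	Its excess is $\varphi\mapsto f_{\ker\varphi}(P)$, where the forms on $V/P$ are identified with the forms on $V$ vanishing on $P$.
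\end{enumerate}
By (A) and Lemma~\ref{lem:proper}(ii), every hyperplane $H$ of $V$ satisfies
\begin{equation}
	\label{eq:zero}
	h(H)=0\quad\Longrightarrow\quad f_H=0\ \text{ and }\ h(S)=0\text{ for all hyperplanes $S$ of $H$.}
\end{equation}

The mean of $h(\ker\varphi)$ over all forms on $V$ is $\delta/q^3$, to which the zero form contributes only $\delta/q^v$.
So we may define
\[
	a = \min\{h(H) : H\text{ a hyperplane of $V$ with }h(H)>0\}\text{.}
\]
From $n(H)\leq n(V)$ and \eqref{eq:nW} we get $a\leq\delta$.
Hence for every form $\varphi$ on $V$, including the zero form, $h(\ker\varphi)$ is either $0$ or at least $a$.

\begin{lemma}
	\label{lem:asmall}
	We have $a(a-1)<q$.
\end{lemma}

\begin{proof}
	Let $P$ be a point for which $K=k(P)$ is maximal.
	The free lines through $P$ contain $q(q+1)K$ further points, all of positive weight under $k$.
	So $K\theta\leq k(V)=\delta\theta$, that is, $K\leq\delta$.
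	Let $\sigma$ be the excess of $k$.
	By Lemma~\ref{lem:moments} and $\sum_Q k(Q)^2\leq K\delta\theta$,
	\[
		\frac{a\delta}{q^3} = a\,\Mean_0\,\sigma
		\leq\Mean_0\,\sigma^2
		\leq\frac{\delta^2+(q^3-1)K\delta}{q^6}
		<\frac{(K+1)\delta}{q^3}\text{,}
	\]
	where the last step uses $\delta<q^3$.
	Thus $a\leq K$.

	Assume that $a(a-1)\geq q$, and let $b$ be the least positive integer with $b(b-1)\geq q$.
	Then $b\leq q$ and $b\leq a\leq K\leq\delta$.
	For a form $\varphi$ vanishing on $P$ put $\tau(\varphi)=f_{\ker\varphi}(P)$.
	We claim that
	\begin{equation}
		\label{eq:pointwise}
		\sigma(\varphi)\geq\frac{b}{2}\,\tau(\varphi)\bigl(3-\tau(\varphi)\bigr)\text{.}
	\end{equation}
	If $\sigma(\varphi)=0$, then $\tau(\varphi)=0$ by \eqref{eq:zero}.
	Otherwise $\sigma(\varphi)\geq b$, while $t(3-t)\leq 2$ for all integers $t$.
	This proves \eqref{eq:pointwise}.

	Lemma~\ref{lem:moments}, applied to $k$ and to $g_P$, gives
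	\[
		\Mean_P\,\sigma=\frac{\delta+(q-1)K}{q^3}\text{,}\qquad
		\Mean_P\,\tau=\frac{K}{q^2}\text{,}\qquad
		\Mean_P\,\tau^2=\frac{K}{q^2}+\frac{K(K-1)}{q^4}\text{.}
	\]
	So averaging \eqref{eq:pointwise} and multiplying by $q^4$ leads to
	\begin{equation}
		\label{eq:p}
		q\delta\geq p(K)\text{,}\qquad\text{where}\quad
		p(t)=t\Bigl(q+(b-1)q^2-\frac{b(t-1)}{2}\Bigr)\text{.}
	\end{equation}

	If $q=2$, then $b=2$ and $2\leq K\leq\delta\leq 5$, so $p(K)=K(7-K)\geq 10$.
	This forces $\delta=5$ and equality in \eqref{eq:p}.
	But then \eqref{eq:pointwise} is strict for $\varphi=0$, a contradiction.

	If $q\geq 3$, then $b\geq 3$.
	So $b(b-1)$ is not a prime power, and hence $b(b-1)\geq q+1$.
	It follows that
	\begin{align*}
		p(b) & = bq+b(b-1)\Bigl(q^2-\frac{b}{2}\Bigr)\geq q^3+q^2+\frac{b(q-1)}{2}>q\delta\quad\text{and}\\
		p(\delta)-q\delta & = b\delta\Bigl(\frac{b-1}{b}\,q^2-\frac{\delta-1}{2}\Bigr)\geq b\delta\,\frac{q^2-3q+6}{6}>0\text{.}
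	\end{align*}
	As $p$ is concave and $b\leq K\leq\delta$, we obtain $p(K)>q\delta$, contradicting \eqref{eq:p}.
\end{proof}

We fix a hyperplane $H$ with $h(H)=a$ and write $f=f_H$.
By (A) and Lemmas~\ref{lem:asmall} and~\ref{lem:sum}, we have $a<q$ and
\[
	f=\chi_{E_1}+\dots+\chi_{E_a}
\]
with planes $E_i\leq H$, which need not be distinct.
The next two lemmas show that one of them is free.
For $q=2$ we have $a=1$, so only the first one is needed for Theorem~\ref{thm:main}.

\begin{lemma}
	\label{lem:aone}
	If $a=1$, then the plane $E=E_1$ is free.
\end{lemma}

\begin{proof}
	Assume that $E$ contains $\mu\geq 1$ covered lines.
	By \eqref{eq:nPW}, there are $k(E)+q\theta$ incidences between the points of $E$ and the free lines of $H$.
	Each of the $\theta-\mu$ free lines of $E$ accounts for $q+1$ of them, and any other free line of $H$ for at most one.
	As $n(H)=\delta+\theta-1$ by \eqref{eq:nW}, we get
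	\begin{equation}
		\label{eq:kE}
		k(E)\leq\delta+\theta-1-q\mu\text{.}
	\end{equation}

	By \eqref{eq:nPW}, every point $P\leq E$ lies on a free line, so $k(P)\geq 1$.
	Let $\mu_P$ be the number of covered lines of $E$ through $P$, and let $X$ be the set of points of $E$ with $\mu_P\geq 1$.
	We claim that
	\[
		k(P)\geq q+1-\mu_P\qquad\text{for all }P\in X\text{.}
	\]
	This is clear if $k(P)\geq q$.
	If $k(P)<q$, then \eqref{eq:nPW} shows that $g_P$ is proper.
	Choose a covered line $L$ with $P\leq L\leq E$.
	Then $g_P(L/P)=0$ and $g_P(E/P)=q+1-\mu_P$, so Lemma~\ref{lem:proper}(i) gives
	\[
		k(P)+(q-1)(q+1-\mu_P)\leq q\,k(P)\text{,}
	\]
	which is the claim.

	Summing up, $k(E)-\theta\geq\sum_{P\in X}(q-\mu_P)=q\cdot\#X-(q+1)\mu$.
	With \eqref{eq:kE}, this yields
	\[
		\delta\geq 1+q\cdot\#X-\mu\text{.}
	\]
	If $\mu=1$, then $\#X=q+1$ and $\delta\geq q^2+q$.
	If $\mu\geq 2$, then $\#X\geq 2q+1$.
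	Moreover $\mu\leq\#X$, because $(q+1)\mu=\sum_{P\in X}\mu_P\leq(q+1)\cdot\#X$.
	So $\delta\geq 1+(q-1)(2q+1)=2q^2-q\geq q^2+q$.
	Both cases contradict $\delta<q^2+q$.
\end{proof}

\begin{lemma}
	\label{lem:alarge}
	If $a\geq 2$, then one of the planes $E_1,\dots,E_a$ is free.
\end{lemma}

\begin{proof}
	We first bound $k(E_i)$ from below.
	Let $H'\neq H$ be a hyperplane containing $E_i$.
	By \eqref{eq:fS}, $h(H\cap H')$ is the number of indices $j$ with $E_j\leq H'$, which is positive.
	So $h(H')\neq 0$ by \eqref{eq:zero}.
	Consequently, $h(\ker\varphi)\geq a$ for all forms $\varphi$ vanishing on $E_i$, and Lemma~\ref{lem:moments} gives $\delta+(q-1)k(E_i)\geq aq^3$.
	Equivalently, $k(E_i)\geq a\theta-(\delta-a)/(q-1)$.
	Since $\delta-a<(q-1)(q+2)$ and $k(E_i)$ is an integer,
	\begin{equation}
		\label{eq:lower}
		k(E_i)\geq a\theta-q-1\text{.}
	\end{equation}

	For an upper bound, let $L$ run over the lines of $H$, and let $m(L)$ be the number of indices $i$ with $L\leq E_i$.
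	Put $N=\sum_{P\leq H}f(P)^2=\sum_i f(E_i)$.
	Counting point-line incidences, and using \eqref{eq:nW} and \eqref{eq:nPW} in the first equation, we find
	\begin{align*}
		\sum_L w(L)\bigl(f(L)-a\bigr) & = \sum_i k(E_i)+qN-a\delta-a^2(\theta-1)\text{,}\\
		\sum_L m(L)\bigl(f(L)-a\bigr) & = (q+1)N-a^2\theta\text{.}
	\end{align*}
	Two planes with $t$ common lines have at most $1+qt$ common points.
	Hence
	\[
		N\leq a\theta+a(a-1)+q\sum_L m(L)\bigl(m(L)-1\bigr)\text{.}
	\]
	Subtracting the two equations and inserting this bound gives
	\begin{equation}
		\label{eq:upper}
		\sum_i k(E_i)\leq a(\theta+\delta-1)+\sum_L c(L)\text{,}
	\end{equation}
	where, with $m=m(L)$ and $w=w(L)$,
	\[
		c(L)=qm(m-1)-(m-w)\bigl(f(L)-a\bigr)\text{.}
	\]
	If $m=0$, then $f(L)\leq a$ and so $c(L)\leq 0$.
	If $m\geq 1$, then $m-w\geq 0$ and $f(L)\geq(q+1)m$, so
	\begin{align*}
		c(L) & \leq(m-1)(a-m)-(1-w)\bigl((q+1)m-a\bigr)\\
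		& \leq(m-1)(a-2)-(1-w)\,m\,(q+1-a)\text{.}
	\end{align*}
	At least $\theta$ lines have $m\geq 1$, and $\sum_L m(L)=a\theta$.
	So the sum of $m-1$ over these lines is at most $(a-1)\theta$.

	Now assume that every $E_i$ contains a covered line.
	Then $\sum_L(1-w(L))\,m(L)\geq a$.
	With $\delta\leq\theta-2$, the inequalities \eqref{eq:lower} and \eqref{eq:upper} combine to
	\[
		a(a\theta-q-1)\leq a(2\theta-3)+(a-1)(a-2)\theta-a(q+1-a)\text{.}
	\]
	This simplifies to $(a-2)\theta\leq a(a-3)$, which is false for $2\leq a<\theta$.
\end{proof}

Putting Lemmas~\ref{lem:aone} and~\ref{lem:alarge} together, we arrive at the completion theorem.

\begin{theorem}
	\label{thm:completion}
	Let $q$ be a prime power and $v\geq 7$ with $v\equiv 1,3\pmod 6$.
	Every partial $\STS_q(v)$ of deficiency $\delta<q^2+q$ is contained in exactly one $\STS_q(v)$.
\end{theorem}

\begin{proof}
	Let $C$ be the partial system.
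	If $\delta\geq 1$, there is a free plane, and adding it to $C$ gives a partial $\STS_q(v)$ of deficiency $\delta-1$.
	By induction, $C$ is contained in an $\STS_q(v)$, say $D$.

	The $\theta$ lines of any free plane $E$ of $C$ are distributed over the $\delta<\theta$ blocks in $D\setminus C$.
	So one of these blocks contains two lines of $E$ and equals $E$.
	Hence $D\setminus C$ is precisely the set of free planes of $C$, which shows that $D$ is unique.
\end{proof}

\begin{remark}
	\label{rem:sharp}
	Whenever an $\STS_q(v)$ with $v\geq 7$ exists, the statement fails for $\delta=q^2+q$.
	This applies to $\STS_2(13)$ by \cite{BEOVW16}, and for every $q$ to all sufficiently large admissible $v$ by \cite{KSS}.

	Indeed, let $D$ be an $\STS_q(v)$ and $E\notin D$ a plane.
	The lines of $E$ lie in distinct blocks $B_1,\dots,B_\theta$.
	Replacing these blocks by $E$ produces a partial system $C$ of deficiency $\theta-1=q^2+q$.
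	Each of $B_2,\dots,B_\theta$ meets $B_1$ in at most a point, so some point $P\leq B_1$ lies in none of them.
	In a completion of $C$, consider the block $B$ through a line $L$ with $P\leq L\leq B_1$.
	It is not in $D\setminus\{B_1,\dots,B_\theta\}$, so each of its lines lies in some $B_i$.
	Those through $P$ must lie in $B_1$, whence $B=B_1$.
	This is impossible, because $B_1$ shares a line with $E\in C$.
\end{remark}

\section{Automorphisms and bounds}
\label{sect:aut}
The existence part of Theorem~\ref{thm:completion} leaves a gap in the possible values of $A_q(v,4;3)$.

\begin{corollary}
	\label{cor:gap}
	Let $v\geq 7$ with $v\equiv 1,3\pmod 6$.
	If there is no $\STS_q(v)$, then
	\[
		A_q(v,4;3)\leq\frac{(q^v-1)(q^{v-1}-1)}{(q^3-1)(q^2-1)}-q^2-q\text{.}
	\]
	In particular, $A_2(7,4;3)$ is $381$ or at most $375$, and $A_3(7,4;3)$ is $7651$ or at most $7639$.
\end{corollary}

The uniqueness part carries symmetries over to the completion.

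\begin{corollary}
	\label{cor:aut}
	Let $C$ be a partial $\STS_q(v)$ of deficiency less than $q^2+q$, and let $D$ be the $\STS_q(v)$ containing it.
	Then $\Aut(C)\leq\Aut(D)$.
\end{corollary}

\begin{proof}
	An automorphism of $C$ maps $D$ to an $\STS_q(v)$ containing $C$, and hence to $D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
	The set $C$ is a partial $\STS_2(7)$ of deficiency $381-\#C\leq 5<2^2+2$.
	By Theorem~\ref{thm:completion}, it lies in a unique binary $q$-analog $D$ of the Fano plane, and $\Aut(C)\leq\Aut(D)$ by Corollary~\ref{cor:aut}.
	By \cite[Theorem~1]{KKW18}, quoted as (a) in Section~\ref{intro}, $\Aut(D)$ is trivial or conjugate to $G_2$.
	As $G_2$ has order $2$, the same holds for the subgroup $\Aut(C)$.
\end{proof}

By Remark~\ref{rem:sharp}, the completion statement in Theorem~\ref{thm:main} cannot be extended to $375$ blocks unless the binary $q$-analog of the Fano plane does not exist.
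We do not know the best threshold for the statement on $\Aut(C)$.
The example in \cite{HKKW19} shows that it is at least $334$.

\begin{thebibliography}{99}

\bibitem{BILR17}
J.~Bamberg, F.~Ihringer, J.~Lansdown and G.~Royle,
\emph{The binary $q$-analogue of the Fano plane has a trivial automorphism group},
arXiv:1709.05145 (2017).

\bibitem{BEOVW16}
M.~Braun, T.~Etzion, P.~R.~J.~\"Osterg{\aa}rd, A.~Vardy and A.~Wassermann,
\emph{Existence of $q$-analogs of Steiner systems},
Forum Math. Pi \textbf{4} (2016), e7.

\bibitem{BKN16}
M.~Braun, M.~Kiermaier and A.~Naki\'c,
\emph{On the automorphism group of a binary $q$-analog of the Fano plane},
European J. Combin. \textbf{51} (2016), 443--457.

\bibitem{GS03}
P.~Govaerts and L.~Storme,
\emph{On a particular class of minihypers and its applications. I. The result for general $q$},
Des. Codes Cryptogr. \textbf{28} (2003), 51--63.

\bibitem{HKKW19}
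D.~Heinlein, M.~Kiermaier, S.~Kurz and A.~Wassermann,
\emph{A subspace code of size $333$ in the setting of a binary $q$-analog of the Fano plane},
Adv. Math. Commun. \textbf{13} (2019), 457--475.

\bibitem{KSS}
P.~Keevash, A.~Sah and M.~Sawhney,
\emph{The existence of subspace designs},
arXiv:2212.00870.

\bibitem{KK20}
M.~Kiermaier and S.~Kurz,
\emph{On the lengths of divisible codes},
IEEE Trans. Inform. Theory \textbf{66} (2020), 4051--4060.

\bibitem{KKW18}
M.~Kiermaier, S.~Kurz and A.~Wassermann,
\emph{The order of the automorphism group of a binary $q$-analog of the Fano plane is at most two},
Des. Codes Cryptogr. \textbf{86} (2018), 239--250.

\bibitem{KP15}
M.~Kiermaier and M.~O.~Pav\v{c}evi\'c,
\emph{Intersection numbers for subspace designs},
J. Combin. Des. \textbf{23} (2015), 463--480.

\bibitem{KurzDiv}
S.~Kurz,
\emph{Divisible codes},
arXiv:2112.11763.

\bibitem{Kurz26}
S.~Kurz,
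\emph{Alpha-points of a putative binary $q$-analog of the Fano plane},
arXiv:2611.30333 (2026).

\bibitem{NS16}
A.~Naki\'c and L.~Storme,
\emph{On the extendability of particular classes of constant dimension codes},
Des. Codes Cryptogr. \textbf{79} (2016), 407--422.

\end{thebibliography}

\end{document}
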